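\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[hmargin=2.6cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\qq}{2^*}
\newcommand{\rr}{\langle x\rangle}
\newcommand{\vD}{\overrightarrow{\Delta}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\numberwithin{equation}{section}

\begin{document}
\title[Initial data for Kaluza-Klein spacetimes]{A short construction of initial data for Kaluza-Klein spacetimes}
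\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huneau and V\^alcu on the existence of near-CMC solutions to the vacuum constraint equations on $\R^n\times\T^m$, for their full range of weights. The flat operators are inverted explicitly, and the coupled system is solved by one application of Schauder's theorem. The main new ingredient is a global weighted Korn inequality, obtained by integration by parts, which rules out decaying conformal Killing fields in a single step.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with initial data for the Einstein equations on $\R^{n+1}\times\T^m$, a setting which goes back to Kaluza and Klein \cite{Kal21,Kle26}. Huneau and V\^alcu \cite{HV21} constructed asymptotically flat vacuum data on $\R^n\times\T^m$ which have almost constant mean curvature and need not be invariant along the torus. Their proof, the only one we know of, has three substantial parts. The flat operators are inverted on the non-zero Fourier modes by a dyadic decomposition and a weighted Calder\'on-Zygmund argument. Conformal Killing fields are excluded, following \cite{CO81,Max05}, by a prolongation to third order and two rescaling arguments, one at infinity and one at a point, both of which rest on estimates for an elliptic boundary value problem. Finally, the barrier method is developed, applied several times to the Hamiltonian equation, and inserted in an iteration for the coupled system. Our purpose is to replace each of these parts by a direct argument.

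Besides the function spaces and the general plan of \cite{HV21}, we use several earlier ideas. Minerbe \cite[Section 2]{Min09} worked on circle fibrations with separate weights for the fibre average and for the remainder. He remarked that, on a product, weighted bounds for the non-zero modes follow from the heat kernel, and our treatment of these modes is a version of his remark. The passage from flat to asymptotically flat operators is the classical one, see \cite{Bar86}. The closest antecedents of our Korn inequality are the weighted Poincar\'e and Korn inequalities proved by integration by parts, near a boundary or near infinity, by Chru\'sciel and Delay \cite[Appendices C and D]{CD03}, and by Delay \cite{Del12} for the conformal Killing operator. Schauder's theorem was applied to the constraint equations, together with barriers, in \cite{HNT09,Max09}, and on asymptotically Euclidean manifolds in \cite{DIMM14}. On compact manifolds without conformal Killing fields, Gicquaud and Ng\^o \cite{GN14} treat the system as a perturbation of the case of zero mean curvature, a point of view which we also take, and Coudray and Gicquaud \cite{CG26} have recently given a contraction argument.

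\subsection{Preliminaries}
Let $M=\R^n\times\T^m$, where $\T^m=(\R/2\pi\Z)^m$, and let $d=n+m$ and $\qq=\frac{2d}{d-2}$. We use the coordinates $(x,\theta)$ and the flat metric $\zeta=dx^2+d\theta^2$, and we write $\partial$ for coordinate derivatives in all $d$ variables. For a Riemannian metric $g$ with connection $\nabla$, we set
\[
\Delta_g=-\dv_g\nabla,\qquad
(\cL_gW)_{ij}=\nabla_iW_j+\nabla_jW_i-\tfrac2d(\dv_gW)g_{ij},\qquad
\vD_g=-\dv_g\cL_g .
\]
Vector fields and one-forms are identified by means of $g$. Given a function $\tau$ and a symmetric $2$-tensor $U$, the conformal method \cite{Lic44,CBY80} asks for a function $\varphi>0$ and a vector field $W$ such that
\begin{align}
\label{ham}\frac{4(d-1)}{d-2}\Delta_g\varphi+R_g\varphi&=-\frac{d-1}{d}\tau^2\varphi^{\qq-1}+\frac{|\cL_gW+U|_g^2}{\varphi^{\qq+1}},\\
\label{mom}\vD_gW&=\frac{d-1}{d}\varphi^{\qq}d\tau .
\end{align}
If $U$ is trace-free and divergence-free, then $\hat g=\varphi^{\qq-2}g$ and $\hat K=\frac{\tau}{d}\hat g-\varphi^{-2}(\cL_gW+U)$ solve the vacuum constraint equations. These two conditions on $U$ play no role below.

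We write $r=|x|$, $\rr=(1+r^2)^{1/2}$ and $\|f\|_{L^p_a}=\|\rr^af\|_{L^p(M)}$. The average of $u$ over $\T^m$ is denoted by $\bar u(x)$, and $\tilde u=u-\bar u$.

\begin{df}[\cite{HV21}]
The space $W^p_{s,\delta,\gamma}$ is the completion of $C_0^\infty(M)$ for the norm
\[
\|u\|_{W^p_{s,\delta,\gamma}}=\sum_{j=0}^s\Big(\|\partial^j\bar u\|_{L^p_{\delta+j}}+\|\partial^j\tilde u\|_{L^p_\gamma}\Big).
\]
A tensor belongs to this space if its components do.
\end{df}

Fix $\chi\in C_0^\infty(\R^n)$, equal to $1$ for $r\le1$ and to $0$ for $r\ge2$, and let $\chi_R(x)=\chi(x/R)$. We have $|\partial^j\chi_R|\le C_j\rr^{-j}$ for $R\geq1$. Hence, if $u\in W^{s,p}_{loc}$ has finite norm, then $\chi_Ru\to u$ in this norm as $R\to\infty$. By mollification, $W^p_{s,\delta,\gamma}$ consists of all such $u$.

\subsection{Main result}
We prove the following statement.

\begin{thm}\label{main}
Let $d<p<\infty$, and assume that the weights satisfy
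\begin{gather}
\label{h1}-\frac np<\sigma,\qquad 1<\lambda,\\
\label{h2}-\frac np<\delta<-\frac np-2+\min(n,2\gamma),\qquad 0<\gamma,\\
\label{h3}\delta-\lambda+2<\gamma<\delta+\lambda+\frac np .
\end{gather}
Let $g$ be a Riemannian metric on $M$ with $g-\zeta\in W^p_{2,\sigma,\lambda}$ and $0\le R_g\in W^p_{0,\delta+2,\gamma}$. Let $U\in W^p_{1,\delta+1,\gamma}$ and $A>0$. There exists $\ep>0$ such that, for every $\tau\in W^p_{1,\delta+1,\gamma}$ with
\[
\|d\tau\|_{W^p_{0,\delta+2,\gamma}}\le\ep,
\]
the system \eqref{ham}-\eqref{mom} has a solution $(\varphi,W)$ with $\varphi>0$, $\varphi-A\in W^p_{2,\delta,\gamma}$ and $W\in W^p_{2,\delta,\gamma}$.
\end{thm}

\noindent\textbf{Comments on Theorem \ref{main}.}
\begin{enumerate}
\item This contains \cite[Theorem 1.2]{HV21}, which assumes in addition that $R_g$ is bounded and that $\lambda>2-\frac dp$. Note that $2-\frac dp>1$. Both $A$ and $U$ are arbitrary, and $\ep$ depends only on them, on $g$ and on the exponents.
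\item The whole analysis of conformal Killing fields is contained in Proposition \ref{korn}. Its weight $\exp(-Cr^{-\nu})$ is bounded at infinity, and for large $C$ it acts as a Carleman weight on any given bounded region. One inequality therefore covers both the end and the interior. Only one derivative of $g$ is used in its proof.
\item Apart from textbook material, the results we use without proof are the three classical facts in Theorem \ref{classical}. We take no result from \cite{HV21}. That paper also studies general elliptic operators with other weights; we neither need nor recover that theory.
\end{enumerate}

\medskip
\noindent\textbf{The structure of the paper.} \textbf{Section \ref{secsob}} collects the estimates for products and powers. In \textbf{Section \ref{secell}} we show that the two linear operators in \eqref{ham}-\eqref{mom} are isomorphisms. The fixed point argument is given in \textbf{Section \ref{seccon}}.

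\section{Weighted Sobolev spaces on the product}\label{secsob}

From now on we assume \eqref{h1}-\eqref{h3} and $g-\zeta\in W^p_{2,\sigma,\lambda}$. Replacing $\sigma$ by $\min(\sigma,0)$, we may suppose that $\sigma\le0$. Constants, including those implicit in $\lesssim$, may depend on $g$ and on the exponents. For $j=0,1,2$ we abbreviate
\[
E_j=W^p_{j,\delta+2-j,\gamma},\qquad G_j=W^p_{j,\sigma+2-j,\lambda},
\]
so that $\partial$ maps $E_j$ to $E_{j-1}$ and $G_j$ to $G_{j-1}$. We also set
\[
\kappa=\sigma+\frac np,\qquad \mu=\delta+\frac np,\qquad \omega=|\gamma-\delta-2| .
\]
Since $\frac np<1$, the hypotheses give
\begin{equation}\label{exp}
\kappa>0,\qquad 0<\mu<n-2,\qquad \mu+2<2\gamma,\qquad \omega<\min(\lambda,\gamma).
\end{equation}
Here $\omega<\lambda$ follows from \eqref{h3}, and $\omega<\gamma$ from $0<\delta+2<2\gamma$. Note that $n\ge3$. Averaging is bounded on every $L^p_a$, so we have continuous inclusions
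\begin{equation}\label{incl}
L^p_{\max(\delta+2,\gamma)}\subset E_0\subset L^p_{\min(\delta+2,\gamma)} .
\end{equation}
We apply the embedding $W^{1,p}\subset C^0$ to $\bar u$ on the ball $B(x,\rr/2)$, after rescaling, and to $\tilde u$ on $B(x,1)\times\T^m$. This gives, for $j=1,2$,
\begin{equation}\label{point}
|\bar u|\lesssim\rr^{-\mu-2+j}\|u\|_{E_j},\qquad |\tilde u|\lesssim\rr^{-\gamma}\|u\|_{E_j}.
\end{equation}
The same holds in $G_j$ with $(\kappa,\lambda)$ in place of $(\mu,\gamma)$. As $\lambda>1$, it follows that $g$ is $C^1$ and uniformly equivalent to $\zeta$, and that
\begin{equation}\label{eta}
\eta:=|g-\zeta|+\rr|\partial g|\quad\text{is bounded and tends to $0$ as $r\to\infty$.}
\end{equation}

\begin{prp}\label{prod}
The following multiplications are continuous:
\[
G_j\times E_{2-j}\to E_0\quad(j=0,1,2),\qquad E_1\times E_1\to E_0,\qquad G_1\times G_1\to G_0 .
\]
\end{prp}

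\begin{proof}
Let $a\in G_j$ and $v\in E_{2-j}$. We use \eqref{point} for $a$ if $j\ge1$, and for $v$ if $j=0$. The four terms of $av$ are then controlled in $L^p$ with the following weights:
\[
\begin{array}{c|cccc}
 &\bar a\bar v&\tilde a\tilde v&\bar a\tilde v&\tilde a\bar v\\ \hline
j=1,2\ &\ \delta+2+\kappa\ &\ \lambda+\gamma\ &\ \gamma+\kappa+2-j\ &\ \delta+\lambda+j\\
j=0&\delta+2+\kappa&\lambda+\gamma&\gamma+\sigma+2&\ \delta+\lambda+n/p
\end{array}
\]
The first term is independent of $\theta$ and has weight at least $\delta+2$. By \eqref{h3}, the second has weight at least $\max(\delta+2,\gamma)$. The last two have zero average and, by \eqref{h3} again, weight at least $\gamma$. Thus all four are controlled in $E_0$.

The only conditions on the weights that we used are $\kappa>0$, $\lambda>0$ and \eqref{h3}. They remain true if both pairs of weights are taken equal to $(\delta,\gamma)$, since $\mu>0$ and $\delta+2<2\gamma$. They also remain true if both are taken equal to $(\sigma,\lambda)$, since $\sigma+2\le2<2\lambda$. This gives the other two multiplications.
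\end{proof}

All the non-polynomial factors in the equations will be handled in one auxiliary space. Let $\osc b(x)=\max_{\theta,\theta'}|b(x,\theta)-b(x,\theta')|$, and let $\cB$ be the Banach algebra of continuous functions on $M$ such that
\[
\|b\|_\cB=\sup|b|+\sup\big(\rr^\omega\osc b\big)<\infty .
\]
Composition with a Lipschitz function multiplies the oscillation by at most the Lipschitz constant. We denote by $F(g)$ any smooth function of the positive definite matrix $(g_{ij})$. Since $g$ stays in a compact set of such matrices and $\osc g\lesssim\rr^{-\lambda}$, we always have $F(g)\in\cB$.

\begin{prp}\label{alg}
The space $\cB$ has the following properties.
\begin{enumerate}[(i)]
\item Multiplication $\cB\times E_0\to E_0$ is continuous.
\item $E_2$ embeds compactly in $\cB$.
\item Let $q\in\R$ and $\ell>0$. The map $\varphi\mapsto\varphi^q\in\cB$ is Lipschitz on bounded subsets of $\{\varphi\in\cB:\varphi\ge\ell\}$. If $q<0$ and $\varphi=A+u\ge\ell$ with $u\in E_2$, then
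\begin{equation}\label{sublin}
\|\varphi^q\|_\cB\le C(q,\ell)\big(1+\|u\|_{E_2}\big)^{\omega/\gamma}.
\end{equation}
\end{enumerate}
\end{prp}

\begin{proof}
(i) Multiplication by $\bar b$ commutes with averaging, so it is bounded on $E_0$. Since $|\tilde b|\le\rr^{-\omega}\|b\|_\cB$, multiplication by $\tilde b$ maps the largest space in \eqref{incl} to the smallest.

(ii) A bounded sequence in $E_2$ has a subsequence which converges locally uniformly. By \eqref{point}, its terms satisfy $|u|+\rr^\omega\osc u\lesssim\rr^{-\mu}+\rr^{\omega-\gamma}$, and this bound tends to $0$ at infinity. Hence the subsequence converges in $\cB$.

(iii) We can write $\varphi^q-\psi^q=(\varphi-\psi)\Phi(\varphi,\psi)$ with $\Phi$ smooth on $(0,\infty)^2$, and $\Phi(\varphi,\psi)$ stays bounded in $\cB$ on the sets under consideration. If $q<0$, then $t\mapsto t^q$ is bounded and Lipschitz on $[\ell,\infty)$. As $0\le\omega/\gamma<1$, we obtain \eqref{sublin} from
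\[
\osc\varphi^q\le C\min\big(1,\rr^{-\gamma}\|u\|_{E_2}\big)\le C\rr^{-\omega}\big(1+\|u\|_{E_2}\big)^{\omega/\gamma}.\qedhere
\]
\end{proof}

\begin{cor}\label{quad}
The map $(W,U)\mapsto|\cL_gW+U|_g^2$ is a continuous quadratic map from $E_2\times E_1$ to $E_0$.
\end{cor}

\begin{proof}
In coordinates, it is a sum of terms $F(g)\,vv'$, $F(g)\,W(\partial g\,v)$ and $F(g)\,W(\partial g\,\partial g\,W)$, where $v,v'\in E_1$ are components of $\partial W$ or $U$. Proposition \ref{prod} controls $vv'$ and the two brackets in $E_0$, and the remaining factors lie in $\cB$.
\end{proof}

The last estimate of this section shows that the near-CMC condition makes $\tau$ itself small.

\begin{lm}\label{hardy}
Every $\tau\in E_1$ satisfies $\|\tau\|_{E_1}\lesssim\|d\tau\|_{E_0}$.
\end{lm}

\begin{proof}
We may take $\tau\in C_0^\infty$, and only the terms of order zero need an estimate. The Poincar\'e inequality on $\T^m$ gives $\|\tilde\tau\|_{L^p_\gamma}\lesssim\|\partial\tilde\tau\|_{L^p_\gamma}$. Since $q=p(\delta+1)>0$, we have $\dv_\zeta(\rr^qx)\ge n\rr^q$. Integration by parts and H\"older's inequality then give Hardy's inequality
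\[
n\|\bar\tau\|^p_{L^p_{\delta+1}}\le p\int_M\rr^{q+1}|\bar\tau|^{p-1}|\partial\bar\tau|\,dxd\theta\le p\|\bar\tau\|_{L^p_{\delta+1}}^{p-1}\|\partial\bar\tau\|_{L^p_{\delta+2}}.\qedhere
\]
\end{proof}

\section{Elliptic theory on the product}\label{secell}

This section is devoted to the following result, in which no assumption is made on $R_g$.

\begin{thm}\label{iso}
Let $h\in E_0$ be non-negative. Then $\Delta_g+h$ and $\vD_g$ are isomorphisms from $E_2$ to $E_0$.
\end{thm}

We first state the classical results on which the proof relies. They can be found in \cite[Theorem 0]{McO79}, \cite{ADN64} and \cite[Section 19.1]{Hor85} respectively.

\begin{thm}\label{classical}
Let $1<p<\infty$.
\begin{enumerate}[(a)]
\item Suppose that $-\frac np<\delta<n-2-\frac np$. If $\rr^{\delta+2}f\in L^p(\R^n)$, then the Euclidean equation $\Delta u=f$ has a solution with $\rr^{\delta+j}\partial^ju\in L^p(\R^n)$ for $j=0,1,2$.
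\item Let $Q=a^{ij}\partial_i\partial_j$ be an elliptic operator with continuous scalar or matrix coefficients, and let $\Omega'\Subset\Omega\Subset M$ be open. For $u\in W^{2,p}(\Omega)$,
\[
\|u\|_{W^{2,p}(\Omega')}\le C\big(\|Qu\|_{L^p(\Omega)}+\|u\|_{L^p(\Omega)}\big).
\]
If $Q$ has constant coefficients, it is enough that $u$ and $Qu$ belong to $L^p(\Omega)$.
\item A bounded operator $L$ between Banach spaces which satisfies $\|u\|\le C(\|Lu\|+\|Ju\|)$, with $J$ a compact operator, has finite dimensional kernel and closed range. The index of such operators, with values in $\Z\cup\{-\infty\}$, is locally constant and is unchanged by compact perturbations.
\end{enumerate}
\end{thm}

We invert the flat operators in Section \ref{secflat} and deduce in Section \ref{secindex} that $\Delta_g$ and $\vD_g$ have index zero. Section \ref{secinj} contains the two tools for injectivity, and we conclude in Section \ref{seciso}.

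\subsection{Analysis of the flat operators}\label{secflat}

\begin{prp}\label{flat}
The operators $\Delta_\zeta$ and $\vD_\zeta$ are isomorphisms from $E_2$ to $E_0$.
\end{prp}

\begin{proof}
Both operators are bounded. By \eqref{point}, functions in $E_1$ or $E_2$ tend to $0$ at infinity, so those which are harmonic vanish. In particular $\Delta_\zeta$ is injective.

Let $f\in E_0$. Theorem \ref{classical}(a) provides a preimage of $\bar f$. To find a preimage of $\tilde f$, we set
\[
K(x,\theta)=\int_0^\infty\Gamma_t(x)\Theta_t(\theta)\,dt,\qquad
\Gamma_t=\frac{e^{-|x|^2/4t}}{(4\pi t)^{n/2}},\qquad
\Theta_t=\frac1{(2\pi)^m}\sum_{k\in\Z^m\setminus\{0\}}e^{-t|k|^2+ik\cdot\theta}.
\]
We have $\|\Theta_t\|_{L^1(\T^m)}\lesssim e^{-t}$. For $t\ge1$ this is clear from the series, and for $t\le1$ it holds because $\Theta_t$ is the difference of two probability densities, the heat kernel of $\T^m$ and a constant. Moreover $\|\rr^\gamma\Gamma_t\|_{L^1(\R^n)}\lesssim(1+t)^{\gamma/2}$. Hence $\rr^\gamma K\in L^1(M)$.

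The Fourier transform of $K$ is $(|\xi|^2+|k|^2)^{-1}$ for $k\ne0$ and vanishes for $k=0$. Thus $v=K*\tilde f$ has zero average and solves $\Delta_\zeta v=\tilde f$. Since $\rr\le2\langle x-y\rangle\langle y\rangle$, Young's inequality shows that $v\in L^p_\gamma$. We now apply Theorem \ref{classical}(b) on $B(y,1)\times\T^m\Subset B(y,2)\times\T^m$, with a constant independent of $y$, and integrate the $p$-th power of the estimate against $\langle y\rangle^{p\gamma}dy$. This gives $\partial v,\partial^2v\in L^p_\gamma$, so $v\in E_2$ and $\Delta_\zeta$ is an isomorphism.

The vector case follows from the Helmholtz decomposition. With flat $\nabla$ and $\dv$, the operator $\Pi=-\nabla\dv\Delta_\zeta^{-1}$ is bounded on vector fields in $E_0$, and
\[
\vD_\zeta=\Delta_\zeta-\beta\nabla\dv=(I+\beta\Pi)\Delta_\zeta,\qquad\beta=1-\tfrac2d .
\]
We have $\dv\Pi f=\dv f$ in the sense of distributions. Therefore $\dv\Delta_\zeta^{-1}(\Pi f-f)\in E_1$ is harmonic, and so it vanishes. Taking its gradient, we get $\Pi^2=\Pi$. Hence $I+\beta\Pi$ has the inverse $I-\frac{\beta}{1+\beta}\Pi$.
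\end{proof}

\subsection{The index of the asymptotically flat operators}\label{secindex}
Let $(L,P)$ be either $(\Delta_g,\Delta_\zeta)$ or $(\vD_g,\vD_\zeta)$, and set
\[
L_R=P+(1-\chi_R)(L-P).
\]

\begin{prp}\label{index}
For all large $R$, the operator $L_R:E_2\to E_0$ is an isomorphism. The operator $L:E_2\to E_0$ is Fredholm of index zero.
\end{prp}

\begin{proof}
In coordinates, $(L-P)u$ is a finite sum of terms $F(g)\,a\,\partial^ju$. Here $a$ is a component of $g-\zeta$ if $j=2$, of $\partial g$ if $j=1$, and of $\partial^2g$ or $\partial g\otimes\partial g$ if $j=0$. In each case $a\in G_j$. By Propositions \ref{prod} and \ref{alg}(i), the operator $L$ is bounded and
\[
\|L_R-P\|_{E_2\to E_0}\lesssim\sum\|(1-\chi_R)a\|_{G_j}\longrightarrow0\qquad\text{as }R\to\infty .
\]
The first claim now follows from Proposition \ref{flat}. For a fixed large $R$, we deduce that
\[
\|u\|_{E_2}\lesssim\|L_Ru\|_{E_0}\lesssim\|Lu\|_{E_0}+\|u\|_{W^{2,p}(r<2R)}\lesssim\|Lu\|_{E_0}+\|u\|_{C^1(r\le3R)} .
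\]
In the last step we applied Theorem \ref{classical}(b) to the principal part of $L$, whose other coefficients are in $L^p_{loc}$. The restriction map $E_2\to C^1(r\le3R)$ is compact because $p>d$.

The same argument applies to $P+t(L-P)$ for $0\le t\le1$. This operator is elliptic: the principal symbol of $L$, acting on functions or on vector fields, is linear in $g^{-1}$, and $(1-t)\zeta^{-1}+tg^{-1}$ is positive definite. By Theorem \ref{classical}(c), the index does not depend on $t$, and it is zero for $t=0$.
\end{proof}

\subsection{Two tools for injectivity}\label{secinj}
In the rest of Section \ref{secell}, pointwise norms, divergences and integrals are taken with respect to $g$.

\subsubsection{The weak maximum principle}

\begin{lm}\label{mp}
Let $0\le h\in L^p_{loc}$. If $u\in W^{2,p}_{loc}$ tends to $0$ at infinity and $\Delta_gu+hu\ge0$, then $u\ge0$.
\end{lm}

\begin{proof}
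For $t>0$, the function $v=\min(u+t,0)$ is Lipschitz with compact support, and $uv\ge0$. Hence $\int|dv|^2\le\int v(\Delta_gu+hu)\le0$. It follows that $v=0$, that is, $u\ge-t$.
\end{proof}

\subsubsection{A global weighted Korn inequality}
The next result uses only \eqref{eta} and $n\ge3$.

\begin{prp}\label{korn}
Let $\nu=\frac4{5d-6}$ and $w=\exp\left(-\frac s\nu r^{-\nu}\right)$. If $s>0$ is large enough, then
\begin{equation}\label{eqkorn}
\int w^2\,\frac{|X|^2}{r^2}\lesssim\int w^2\,|\cL_gX|^2
\end{equation}
for every $C^1$ vector field $X$ with compact support in $\{r>0\}$.
\end{prp}

\begin{proof}
By mollification we may assume that $X$ is smooth. We set $Y=wX$. No constant in this proof depends on $s$.

\smallskip
\noindent\textit{Step 1: a weighted form of Bochner's identity.}
Given a smooth one-form $\alpha$ on $\{r>0\}$, consider the endomorphisms $(S_\pm)_i{}^j=\nabla_iY^j\pm\alpha_iY^j$, and let
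\[
\cE=\int\Big(\nabla_iY^j\nabla_jY^i-(\dv Y)^2\Big).
\]
Expanding the squares and integrating by parts, we find
\begin{align}
\label{id1}\int|S_\pm|^2&=\int\Big(|\nabla Y|^2+(|\alpha|^2\mp\dv\alpha)|Y|^2\Big),\\
\label{id2}\int\Big(\tr(S_\pm^2)-(\tr S_\mp)^2\Big)&=\cE\mp2\int\nabla\alpha(Y,Y).
\end{align}
Indeed, the cross term in \eqref{id1} is $\pm\alpha^i\nabla_i|Y|^2$. In \eqref{id2}, the two terms $\alpha(Y)^2$ cancel, and the cross terms add up to $\pm2$ times
\[
\alpha(\nabla_YY)+\alpha(Y)\dv Y=\dv\big(\alpha(Y)Y\big)-\nabla\alpha(Y,Y).
\]
For $\alpha=d\log w$ we have $w\nabla X=S_-$, and therefore
\[
\tfrac12w^2|\cL_gX|^2=|S_-|^2+\tr(S_-^2)-\tfrac2d(\tr S_-)^2 .
\]
Since $(\tr S_+)^2\ge0$ and $\tr(S_+^2)\le|S_+|^2$, the two choices of sign in \eqref{id2} give
\[
\int\tr(S_-^2)\ge\cE+2\int\nabla\alpha(Y,Y),\qquad
\int(\tr S_-)^2\le\int|S_+|^2-\cE+2\int\nabla\alpha(Y,Y).
\]
We combine these bounds with \eqref{id1} and divide by $1-\frac2d$. With $c=\frac{d+2}{d-2}$, the result is
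\begin{equation}\label{boch}
\frac d{2(d-2)}\int w^2|\cL_gX|^2\ge c\,\cE+\int\Big(|\nabla Y|^2+(|\alpha|^2+c\dv\alpha)|Y|^2+2\nabla\alpha(Y,Y)\Big).
\end{equation}

\smallskip
\noindent\textit{Step 2: the terms on the right-hand side.}
We have $|\nabla Y-\partial Y|\lesssim|\partial g||Y|$ and
\[
\partial_iY^j\partial_jY^i-(\partial_iY^i)^2=\partial_i\big(Y^j\partial_jY^i-Y^i\partial_jY^j\big).
\]
Integrating this identity against $\sqrt{\det g}\,dxd\theta$, we obtain
\begin{equation}\label{err}
c\,|\cE|\le C\int\Big(|\partial g||Y||\nabla Y|+|\partial g|^2|Y|^2\Big)\le\nu\int|\nabla Y|^2+C\int\eta\,\frac{|Y|^2}{r^2}.
\end{equation}
Next, $\alpha=d\log w=z\,dr/r$, where $z=sr^{-\nu}$. The flat derivative of this form is
\[
\partial\alpha=\frac z{r^2}\big(dx^2-(2+\nu)dr^2\big).
\]
Its smallest eigenvalue is $-(1+\nu)z/r^2$ and its trace is $(n-2-\nu)z/r^2$. Since $n\ge3$ and $|\nabla\alpha-\partial\alpha|\lesssim\eta z/r^2$, we get
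\begin{equation}\label{rad}
|\alpha|^2=|dr|^2\frac{z^2}{r^2},\qquad
\dv\alpha\ge(1-\nu-C\eta)\frac z{r^2},\qquad
\nabla\alpha\ge-(1+\nu+C\eta)\frac z{r^2}\,g .
\end{equation}
Here $|dr|^2=1+O(\eta)$, and $|dr|^2$ is bounded below by a constant $c_0>0$. The same computation applies to the form $dr/(2r)$, with $z=\frac12$ and with $0$ in place of $\nu$. For this form, \eqref{id1} and $\int|S_+|^2\ge0$ yield Hardy's inequality (compare \cite[Proposition C.2]{CD03}):
\begin{equation}\label{hardy2}
\int|\nabla Y|^2\ge\int\Big(\frac14-C\eta\Big)\frac{|Y|^2}{r^2}.
\end{equation}

\smallskip
\noindent\textit{Step 3: positivity.}
Our choice $\nu=\frac{c-1}{c+4}<\frac12$ means that $c(1-\nu)-2(1+\nu)=-(1-2\nu)$. By \eqref{err}, \eqref{rad} and \eqref{hardy2}, the right-hand side of \eqref{boch} is thus at least $\int Vr^{-2}|Y|^2$, where
\[
V=\frac{1-\nu}4-(1-2\nu)z+|dr|^2z^2-C\eta(1+z).
\]
Completing the square, we see that
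\[
V\ge(1-2\nu)\Big(z-\frac12\Big)^2+\frac\nu4+2\nu z^2-C'\eta(1+z^2).
\]
By \eqref{eta}, there is a radius $R$, independent of $s$, beyond which $C'\eta\le\nu/8$. Then $V\ge\nu/8$ for $r\ge R$. For $r\le R$, we have $V\ge c_0z^2-C''(1+z)$ and $z\ge sR^{-\nu}$, so $V\ge\nu/8$ there too once $s$ is large. This proves \eqref{eqkorn}.
\end{proof}

\begin{cor}\label{ckf}
Let $X\in W^{2,p}_{loc}$ satisfy $\vD_gX=0$ and $\rr^{-1}X\in L^2$. Then $X=0$.
\end{cor}

\begin{proof}
The field $X$ is $C^1$ and $n\ge3$, so $r^{-2}|X|^2$ is integrable on $M$. Note also that $|d\chi_R|\lesssim r^{-1}$ for all $R>0$, and that $d\chi_R$ is supported in $\{R\le r\le2R\}$. Testing the equation against $\chi_R^2X$ gives
\[
\frac12\int\chi_R^2|\cL_gX|^2=-2\int\chi_R\,\cL_gX(\nabla\chi_R,X).
\]
Hence $\int\chi_R^2|\cL_gX|^2\lesssim\int_{r\ge R}r^{-2}|X|^2$, and letting $R\to\infty$ we find $\cL_gX=0$. We then apply \eqref{eqkorn} to $(\chi_R-\chi_{1/R})X$. As $w\le1$, we obtain
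\[
\int_{2/R\le r\le R}w^2\frac{|X|^2}{r^2}\lesssim\int_{\{r\le2/R\}\cup\{r\ge R\}}\frac{|X|^2}{r^2}.
\]
The right-hand side tends to $0$ as $R\to\infty$, so $X=0$.
\end{proof}

\subsection{Proof of Theorem \ref{iso}}\label{seciso}
The map $u\mapsto hu$ is compact from $E_2$ to $E_0$ by Proposition \ref{alg}(i) and (ii). In view of Proposition \ref{index}, both $\Delta_g+h$ and $\vD_g$ have index zero, and it suffices to show that they are injective. For $\Delta_g+h$ this follows from Lemma \ref{mp}, applied to $u$ and to $-u$.

Let $L=\vD_g$, and let $X\in E_2$ satisfy $LX=0$. When $\mu$ is small, we must improve the decay of $X$ before using Corollary \ref{ckf}. Set $t=\frac12(n-2-\mu)>0$. By \eqref{exp}, the weights $(\delta+t,\gamma+t)$ again satisfy \eqref{h2} and \eqref{h3}, and
\begin{equation}\label{shift}
\mu+t>\frac{n-2}2,\qquad\gamma+t>\frac n2 .
\end{equation}
Let $E_j'\subset E_j$ be the corresponding spaces. By Proposition \ref{index}, we can choose $R$ so that $L_R$ is an isomorphism both from $E_2$ to $E_0$ and from $E_2'$ to $E_0'$. The field $L_RX=\chi_RPX$ is in $L^p$ and has compact support, so it belongs to $E_0'$. Its preimage in $E_2'$ must be $X$, because $L_R$ is injective on $E_2$. Now \eqref{point} gives $|X|\lesssim\rr^{-\mu-t}+\rr^{-\gamma-t}$, so $\rr^{-1}X\in L^2$ by \eqref{shift}. Corollary \ref{ckf} shows that $X=0$.\qed

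\section{Solving the constraint equations}\label{seccon}

We now assume all the hypotheses of Theorem \ref{main}, and write
\[
H=\frac{4(d-1)}{d-2}\Delta_g+R_g .
\]
By Theorem \ref{iso} and Lemma \ref{mp}, the operator $H:E_2\to E_0$ has a bounded inverse, which maps non-negative functions to non-negative functions.

\subsection{The time-symmetric equation}
We begin with the case $\tau=0$, $U=0$, which is linear.

\begin{lm}\label{phi0}
The function $\varphi_0=A-H^{-1}(AR_g)$ satisfies $H\varphi_0=0$, and $\varphi_0\ge2\ell$ for some constant $\ell>0$.
\end{lm}

\begin{proof}
The equation is immediate. Let $v\in E_2$ solve $\frac{4(d-1)}{d-2}\Delta_gv=R_g$. Then
\[
H(e^{-v})=-\frac{4(d-1)}{d-2}e^{-v}|dv|_g^2\le0 .
\]
Since $\varphi_0-Ae^{-v}$ tends to $0$ at infinity, Lemma \ref{mp} gives $\varphi_0\ge Ae^{-v}$. As $v$ is bounded, the claim follows.
\end{proof}

\subsection{The coupled system}
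The term of \eqref{ham} which contains $U$ is not small. However, it is non-negative, and by \eqref{sublin} it grows sublinearly with the norm of $\varphi-A$. These two facts are enough to produce an invariant set.

\begin{proof}[Proof of Theorem \ref{main}]
For $\varphi\in\cB$ with $\varphi\ge\ell$, we define three elements of $E_2$:
\begin{align*}
W(\varphi)&=\tfrac{d-1}d\,\vD_g^{-1}\big(\varphi^{\qq}g^{-1}d\tau\big),\\
T_+(\varphi)&=H^{-1}\big(\varphi^{-\qq-1}|\cL_gW(\varphi)+U|_g^2\big),\\
T_-(\varphi)&=\tfrac{d-1}d\,H^{-1}\big(\varphi^{\qq-1}\tau^2\big).
\end{align*}
By Propositions \ref{prod} and \ref{alg}, Corollary \ref{quad} and Theorem \ref{iso}, they are well defined and depend continuously on $\varphi\in\cB$. For $\Lambda>0$, consider the closed convex set
\[
\cK=\{u\in E_2:\ \|u\|_{E_2}\le\Lambda,\ A+u\ge\ell\},
\]
which contains $0$ because $A\ge2\ell$, and the map
\[
T:\cK\to E_2,\qquad T(u)=\varphi_0-A+T_+(A+u)-T_-(A+u).
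\]
The embedding $E_2\subset\cB$ is compact, so $T$ is continuous and $T(\cK)$ is relatively compact in $E_2$.

We now choose $\Lambda$ and $\ep$ so that $T(\cK)\subset\cK$. Suppose that $\|d\tau\|_{E_0}\le\ep\le1$, and let $\varphi=A+u$ with $u\in\cK$. By Lemma \ref{hardy}, we have $\|\tau^2\|_{E_0}\lesssim\ep^2$. Hence there is a constant $C_\Lambda$, independent of $u$, $\tau$ and $\ep$, such that
\[
\|W(\varphi)\|_{E_2}+\|T_-(\varphi)\|_{E_2}+\sup|T_-(\varphi)|\le C_\Lambda\ep .
\]
Assume that $C_\Lambda\ep\le\min(1,\ell)$. Since $T_+(\varphi)\ge0$, we get
\[
A+T(u)\ge\varphi_0-\ell\ge\ell .
\]
Moreover, \eqref{sublin} and Corollary \ref{quad} give, with $C$ independent of $\Lambda$,
\[
\|T(u)\|_{E_2}\le\|\varphi_0-A\|_{E_2}+C(1+\Lambda)^{\omega/\gamma}\big(1+\|U\|_{E_1}\big)^2+1 .
\]
As $\omega<\gamma$, we can first fix $\Lambda$ so large that the right-hand side is at most $\Lambda$, and then fix $\ep\in(0,1]$ with $C_\Lambda\ep\le\min(1,\ell)$. Neither choice depends on $\tau$, and $T(\cK)\subset\cK$.

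By Schauder's fixed point theorem \cite[Corollary 11.2]{GT01}, a continuous map of a non-empty closed convex subset of a Banach space into itself, with relatively compact image, has a fixed point. Let $u\in\cK$ be a fixed point of $T$, and set $\varphi=A+u\ge\ell$ and $W=W(\varphi)\in E_2$. Equation \eqref{mom} holds by the definition of $W$. Applying $H$ to the identity $\varphi=\varphi_0+T_+(\varphi)-T_-(\varphi)$ gives \eqref{ham}.
\end{proof}

\end{document}
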